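\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf A Short Proof of the Isomorphism Theorem for Chordal Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Ratcliffe and Tschantz classified chordal Coxeter groups by means of two moves on presentation diagrams. We give a short proof based on clique trees. Angles are corrected by regluing a tree of groups, and twists are found by Nielsen cancellation in a Bass--Serre tree. We also show that one word must be deleted from the definition of the second move, as given in the arXiv version of their paper, for the classification to be true.

\section{Introduction}

Different diagrams can present isomorphic Coxeter groups, and the isomorphism problem asks when this happens; see M\"uhlherr's survey \cite{Mu}. A general solution is now available. It combines reductions of Howlett and M\"uhlherr \cite{HM} and of Marquis and M\"uhlherr \cite{MM} with Fioravanti's recent proof of the twist conjecture \cite{Fi}.

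A graph is {\it chordal} if it has no induced cycle of length greater than three, and a Coxeter system is {\it chordal} if its presentation diagram is. The Isomorphism Theorem of Ratcliffe and Tschantz (Theorem 10.4 of \cite{RT}) says that two expanded chordal systems have isomorphic groups exactly when their diagrams are related by elementary twists and cross-eyed twists. Their proof rests on the Decomposition Matching Theorem of \cite{MRT}, a long analysis of separators, and a computer calculation.

We prove the theorem without these ingredients and without \cite{MM} or \cite{Fi}. The maximal cliques of a chordal diagram can be arranged in a tree. Regluing the resulting tree of groups along automorphisms of its vertex groups produces the cross-eyed twist, and this replaces \S\S4--6 of \cite{RT}. The Bass--Serre trees of any two generating sets have the same vertex set, and a one-page cancellation argument makes their edges agree. This replaces the Decomposition Matching Theorem.

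Besides classical facts, we quote two theorems that both earlier approaches also use. One is the rigidity theorem of Caprace and M\"uhlherr \cite{CM} for complete diagrams. The other is the reduction to reflection preserving isomorphisms in the preprint \cite{HM}, whose statement is published in \cite{Mu} and \cite{CP}. It enters only in \S7.

One definition needs repair. In \cite{RT}, a cross-eyed twist acts only at those subdiagrams of type ${\bf G}_3$ that are {\it maximal} irreducible simplices. With this restriction the Isomorphism Theorem is false, as we show in \S8. We delete the word ``maximal'' and prove the theorem with its statement otherwise unchanged. The deletion has no effect on diagrams without a subdiagram of type ${\bf G}_4$. All references to \cite{RT} are to the arXiv version. We have not seen the journal version, which may already address this point.

The overall plan, first angles and then twists, is that of \cite{RT}. The use of maximal subgroups with property FA comes from Mihalik and Tschantz \cite{MT}. The closest earlier viewpoint is in \cite{RT2}, where chordal systems are characterized by their JSJ decompositions, although the twisting there still relies on \cite{MRT}. Lemma 6.1 is a Coxeter group form of the theorem that slide moves connect suitable trees with the same elliptic subgroups; see Forester \cite{Fo} and Theorem 7.2 of Guirardel and Levitt \cite{GL}. We prove it directly by Nielsen's method. Such deformation spaces are applied to twists of Artin groups in \cite{JMS}.

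In \S2, we collect the results that we quote and discuss angles. In \S3, we introduce clique trees and twist their branches. In \S4, we deform a single angle, and in \S5, we make all angles sharp. In \S6, we prove the twist equivalence theorem. In \S7, we deduce the Isomorphism Theorem. In \S8, we give the counterexample to its uncorrected form.

\section{Preliminaries}

Coxeter systems $(W,S)$ have finite rank throughout, and $m(s,t)$ is the order of $st$. The {\it presentation diagram} $\Gamma(W,S)$ has vertex set $S$. Distinct $s,t\in S$ form an {\it edge}, labeled $m(s,t)$, when this number is finite. A {\it simplex} is a set of pairwise adjacent vertices, and $S$ is {\it complete} if it is a simplex. The {\it components} of $A\subset S$ are its maximal irreducible subsets; for graphs we always say {\it connected component}. We write $A^\perp$ for the set of $s\in S$ with $m(s,a)=2$ for all $a\in A$, and $g_\ast$ for conjugation by $g$. As in \cite{RT}, the types often called $B_n$, $I_2(m)$, $H_3$, $H_4$ are denoted by ${\bf C}_n$, ${\bf D}_2(m)$, ${\bf G}_3$, ${\bf G}_4$.

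A {\it parabolic subgroup} of rank $r$ is a conjugate of some $\gp A$ with $A\subset S$ and $|A|=r$. The set of {\it reflections} is the set $S^W$ of conjugates of elements of $S$. The reflections of $(\gp A,A)$ are the elements of $S^W\cap\gp A$. If $S$ and $S'$ are Coxeter generating sets of $W$ and $S\subset (S')^W$, then $S^W=(S')^W$ by Lemma 3.7 of \cite{BMMN}. We then call $S$ and $S'$ {\it compatible}.

\begin{lemma}
If $C,D\subset S$ and $gCg^{-1}\subset\gp D$, then $(hg)C(hg)^{-1}\subset D$ for some $h\in\gp D$. In particular, ascending chains of parabolic subgroups are finite.
\end{lemma}
\begin{proof}
Write $g=udv$ with $u\in\gp D$, $v\in\gp C$, and $d$ shortest in $\gp Dg\gp C$. Kilmoyer's formula $\gp D\cap d\gp Cd^{-1}=\gp{D\cap dCd^{-1}}$ (see \S5.3 of \cite{Da}) gives $dCd^{-1}\subset D$. Take $h=dg^{-1}=(dv^{-1}d^{-1})u^{-1}$. It follows that a proper inclusion of parabolic subgroups increases the rank.
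\end{proof}

\begin{lemma}
{\rm (Deodhar \cite{De}, Proposition 5.5)}
Suppose $C\subset S$ and $gCg^{-1}\subset S$. Then $g=\ell_n\cdots\ell_1$, where $\ell_i$ is the longest element of a finite group $\gp{I_i}$ with $I_i\subset S$, and the sets $C_0=C$ and $C_i=\ell_iC_{i-1}\ell_i$ satisfy $C_{i-1}\subset I_i\cup I_i^\perp$.
\end{lemma}

Deodhar treats the shortest element of $g\gp C$, and each of his factors is a product of two of ours. What remains is an element of $\gp C$ that normalizes $C$, and such an element is the longest element of a union of components of $C$ of finite type.

\begin{theorem}
{\rm (Caprace and M\"uhlherr \cite{CM})}
If $W$ is infinite and $S$ is complete and irreducible, then every Coxeter generating set compatible with $S$ is conjugate to $S$.
\end{theorem}

Consider the standard geometric representation of a system $(W,S')$. If the product of two distinct reflections has finite order $m$, then their root lines meet at an {\it angle} $j\pi/m\le\pi/2$ with $j$ prime to $m$. The pair is {\it sharp} with respect to $S'$ if $j=1$. Every pair with $m\le4$ is sharp, and so is every edge of $S'$. The angle is invariant under conjugation and can be computed in any parabolic subgroup that contains the pair.

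\begin{lemma}
Let $S$ and $S'$ be compatible complete Coxeter generating sets of $W$, and let $A$ be a component of $S$. Then $\gp A=\gp{A'}$ for a component $A'$ of $S'$. If $\gp A$ is infinite, or if all edges of $A$ are sharp with respect to $S'$, then $A$ is conjugate to $A'$ in $\gp A$.
\end{lemma}
\begin{proof}
Join two reflections when they do not commute. Conjugation by a reflection preserves the connected component of this graph that contains it and centralizes the others. So the connected components are the sets $A^W$, with $A$ a component of $S$. The same holds for $S'$, which proves the first claim. The infinite case is now Theorem 2.3.

If $\gp A$ is finite, its Coxeter graph is a tree. So when the edges are sharp, we can choose unit roots for the elements of $A$ with inner products $-\cos(\pi/m(s,t))$. These roots are independent, and their span contains all roots of $\gp A$. They identify this span with the standard representation of $(\gp A,A)$, and so they form a simple system. Any two simple systems of a finite reflection group are conjugate.
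\end{proof}

\section{Clique Trees and Twists}

A {\it tree decomposition} of $S$ is a finite tree $\Lambda$ whose vertices are subsets of $S$, such that every edge of $S$ lies in a vertex of $\Lambda$, and the vertices containing any given $s\in S$ form a nonempty subtree. Then $W$ is the product of the groups $\gp K$, for $K\in\Lambda$, amalgamated along the groups $\gp{K\cap L}$ for the edges $KL$. So $W$ acts on a Bass--Serre tree with these groups as the stabilizers in a strict fundamental domain $\Lambda$. Moreover, $W$ is the amalgamated product of the stabilizers along any subtree that is a strict fundamental domain (\S I.4 of \cite{Se}).

A {\it clique tree} is a tree decomposition whose vertices are the maximal simplices. By Gavril \cite{Ga}, the following are equivalent for a finite graph: it is chordal; it has a clique tree; it is the intersection graph of a family of subtrees of a tree.

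A group has {\it property} FA if it fixes a vertex whenever it acts on a tree without inversions. The group generated by a simplex has this property (\S I.6.5 of \cite{Se}). Let ${\cal M}$ be the set of maximal FA subgroups of $W$. Part (2) of the next theorem is Theorem 3.3 of \cite{RT}.

\begin{theorem}
Let $(W,S)$ be chordal, and let $T$ be the Bass--Serre tree of a clique tree $\Lambda$ of $S$.
\begin{enumerate}
\item Taking stabilizers is a bijection from the vertices of $T$ to ${\cal M}$.
\item Every Coxeter generating set $S'$ of $W$ is chordal.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Vertex stabilizers have property FA, and every FA subgroup lies in one of them. Since $K\cap L\ne K$ for each edge $KL$ of $\Lambda$, the stabilizer of a vertex fixes no other vertex. So no stabilizer is contained in that of another vertex.

(2) Each $s\in S'$ fixes a nonempty subtree $T_s$ of $T$. If $m(s,t)<\infty$, then the finite group $\gp{s,t}$ fixes a vertex, and so $T_s$ meets $T_t$. If $m(s,t)=\infty$, then $st$ fixes no vertex of the tree of the splitting
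$$W=\gp{S'-\{s\}}\ast_{\gp{S'-\{s,t\}}}\gp{S'-\{t\}}.$$
Hence $st$ lies in no FA subgroup, and $T_s$ misses $T_t$. Thus $\Gamma(W,S')$ is the intersection graph of the subtrees $T_s$.
\end{proof}

We identify the vertices of $T$ with their stabilizers, so that $W$ acts by conjugation. The edges of $T$ are then the conjugates of the pairs $\{\gp K,\gp L\}$, with $KL$ an edge of $\Lambda$. The ends of an edge $XY$ lie in different orbits, and its stabilizer is $X\cap Y$.

We recall the twists of \cite{BMMN} in the form used in \cite{RT}. Suppose $S=S_1\cup S_2$ and each edge lies in $S_1$ or in $S_2$. Let $\ell\in\gp{S_1\cap S_2}$ normalize the set $S_1\cap S_2$. Then $S_1\cup\ell S_2\ell^{-1}$ is a Coxeter generating set, obtained from $S$ by an {\it elementary twist}. Its diagram is made by regluing the diagrams of $S_1$ and $S_2$ along the permutation that $\ell$ induces on $S_1\cap S_2$. This is an {\it elementary diagram twist}. Two generating sets are {\it twist equivalent} if they are related by elementary twists and conjugations. They are then compatible, and each edge of one is conjugate to an edge of the other.

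\begin{lemma}
Let $KL$ be an edge of a clique tree of $S$, let $C=K\cap L$, and let $g\in\gp K$ satisfy $gCg^{-1}\subset K$. Delete the edge $KL$ and conjugate the branch containing $L$ by $g$. Join $gLg^{-1}$ to any vertex $M$ of the other branch that contains $gCg^{-1}$. The result is a clique tree of a Coxeter generating set twist equivalent to $S$.
\end{lemma}
\begin{proof}
Let $S_1\supset K$ and $S_2\supset L$ be the unions of the two branches. Apply Lemma 2.2 in $(\gp K,K)$, and put $g_i=\ell_i\cdots\ell_1$. We show by induction that $S_1\cup g_iS_2g_i^{-1}$ is twist equivalent to $S$, and that its diagram consists of the diagrams of these two parts glued along $C_i$. Given this for $i-1$, enlarge the second part by $I_i$. The parts now meet in $C_{i-1}\cup I_i$, which $\ell_i$ normalizes, and the elementary twist by $\ell_i$ gives the claim for $i$. For $i=n$, the parts meet in $gCg^{-1}\subset M\cap gLg^{-1}$, so the new tree is a clique tree.
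\end{proof}

\section{The Angle Deformation Theorem}

In this section $(W,S)$ is chordal and $\Gamma=\Gamma(W,S)$. We fix a {\it bad edge} $E=\{x,y\}$. This means that $m=m(x,y)\ge5$ and that every irreducible simplex properly containing $E$ has type ${\bf G}_3$ or ${\bf G}_4$. A {\it head} is a simplex $A=\{a,b,c\}\supset E$ of type ${\bf G}_3$, labeled so that
$$m(a,b)=2,\qquad m(a,c)=3,\qquad m(b,c)=5.$$
Its {\it eyes} are $a$ and $b$.

Let $N$ be the union of the simplices containing $E$. For a connected component $F$ of $\Gamma-N$, let $\partial F$ be the set of vertices in $N$ with a neighbor in $F$. We call $F$ {\it crossed} if
$$\{a,b\}\subset\partial F\subset\{a,b\}\cup A^\perp$$
for some head $A$. In that case $\{a,b\}=\partial F-E^\perp$ is determined by $F$. Form $\Gamma^E$ from $\Gamma$ by exchanging the values $m(f,a)$ and $m(f,b)$, finite or not, for all $f$ in each crossed $F$. If $m=5$, the passage from $\Gamma$ to $\Gamma^E$ is the {\it cross-eyed diagram twist} along $E$. If $m\neq5$, there are no heads and $\Gamma^E=\Gamma$.

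This is the move of \cite{RT}, except that heads there must be maximal irreducible simplices. Indeed, \cite{RT} makes the exchange at those $f$ for which some set $B$ with $\{a,b\}\subset B\subset\{a,b\}\cup A^\perp$ is a minimal set separating $f$ from $c$. Given such a $B$, the connected component $F$ of $f$ in $\Gamma-B$ contains neither $c$ nor a neighbor of $c$, and so it misses $N$. As $B\subset N$, it is a connected component of $\Gamma-N$, and $\partial F=B$ by minimality. Conversely, if $F$ is crossed, then $B=\partial F$ works for all $f\in F$, because each vertex of $\partial F$ is adjacent to $c$.

The following automorphisms are well known; compare \cite{FH}.

\begin{lemma}
A Coxeter group of type ${\bf G}_3$ or ${\bf G}_4$ has an automorphism that permutes the parabolic subgroups of each rank and interchanges the angles $\pi/5$ and $2\pi/5$. In type ${\bf G}_3$ it can be chosen to transpose the eyes.
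\end{lemma}
\begin{proof}
Let $\tau=(1+\sqrt5)/2$. The roots of ${\bf G}_4$ arise from
$$(2,0,0,0),\qquad(1,1,1,1),\qquad(\tau,1,\tau^{-1},0)$$
by even permutations and sign changes (\S2.13 of \cite{Hu}). Those with last coordinate $0$ are the roots of ${\bf G}_3$, with simple roots $(0,2,0,0)$, $(2,0,0,0)$, and $-(\tau,1,\tau^{-1},0)$ for $a$, $b$, and $c$.

Let $\phi$ apply the Galois automorphism $\tau\mapsto-\tau^{-1}$ to all coordinates and then exchange the first two. Up to signs, each of these two operations acts on the third family of roots by an odd permutation of the entries. So $\phi$ preserves both root systems. It also preserves linear dependence, and it acts on inner products by the Galois automorphism. Hence conjugation by $\phi$ takes the reflection in a root $u$ to the reflection in $\phi(u)$. It therefore transposes $a$ and $b$ and permutes the parabolic subgroups of each rank. Finally, $\cos(\pi/5)=\tau/2$ and $\cos(2\pi/5)=\tau^{-1}/2$.
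\end{proof}

Fix an odd integer $k$ prime to $m$, with $k=3$ if $m=5$. Let $\beta_E$ be the automorphism of $\gp E$ that fixes $x$ and sends $y$ to $x(xy)^k$. As $k$ is odd, $\beta_E(y)$ is conjugate to $y$ in $\gp E$. If $m=5$, then $\beta_E$ interchanges the angles $\pi/5$ and $2\pi/5$.

We define an automorphism $\beta_J$ of $\gp J$ for every simplex $J$. If $E\not\subset J$, it is the identity. Otherwise, on the component of $J$ containing $E$ it is $\beta_E$ or the automorphism of Lemma 4.1, transposing the eyes in type ${\bf G}_3$. On the other components it is the identity. The next lemma corresponds to the complete case of Theorem 4.7 of \cite{RT}.

\begin{lemma}
Let $C\subset K$ be simplices. Let $\sigma$ be the automorphism of $\gp C$ that transposes $a$ and $b$ and fixes the rest of $C$ if $K$ contains a head $A$ with $\{a,b\}\subset C\subset\{a,b\}\cup A^\perp$. Otherwise let $\sigma$ be the identity. Then $\beta_K\sigma=g_\ast\beta_C$ on $\gp C$ for some $g\in\gp K$.
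\end{lemma}
\begin{proof}
We may assume that $E\subset K$. The components of $K$ that miss $E$ play no role, so we may assume that $K$ is irreducible and $C\ne K$. Now $\sigma\ne1$ only when $C$ is the pair of eyes. The lemma is clear if $K=E$, and also if $K$ is a head and $C$ is its pair of eyes.

In the remaining cases, choose $C'$ with $C\subset C'\subset K$ and $|C'|=|K|-1$, not equal to the pair of eyes, and equal to the head if $C$ is the pair of eyes. By induction on $|K|$ the lemma holds for $C\subset C'$, with the same $\sigma$. So it is enough to treat $C=C'$, where $\sigma=1$.

The subsets of $K$ of size $|K|-1$ generate groups of distinct orders: $4,6,10$ in type ${\bf G}_3$ and $12,20,24,120$ in type ${\bf G}_4$. Hence $\beta_K\gp C=g\gp Cg^{-1}$ for some $g\in\gp K$. The automorphism $\gamma=\beta_C^{-1}g_\ast^{-1}\beta_K$ of $\gp C$ preserves reflections and angles. By Lemma 2.4, it is a diagram automorphism up to conjugation. The type of $C$ is one of
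$${\bf A}_2,\quad{\bf D}_2(5),\quad{\bf A}_1\times{\bf A}_2,\quad{\bf A}_1\times{\bf D}_2(5),\quad{\bf A}_3,\quad{\bf G}_3,$$
and in each case every diagram automorphism is trivial or is induced by the longest element. So $\gamma$ is inner, and we absorb it into $g$.
\end{proof}

\begin{theorem}
{\rm (The Angle Deformation Theorem)}
There is a Coxeter generating set $R$ of $W$, compatible with $S$, such that $\Gamma(W,R)\cong\Gamma^E$. The edges of $R$ correspond bijectively to those of $S$, with $E$ corresponding to a conjugate of $\beta_E(E)$ and every other edge to a conjugate of itself.
\end{theorem}
\begin{proof}
The vertices of a clique tree that contain $E$ form a subtree $\Lambda_E$ with union $N$. Let $F$ be a connected component of $\Gamma-N$. The vertices of the clique tree that meet $F$ form a subtree disjoint from $\Lambda_E$. If $KL$ is the first edge of the shortest path from $\Lambda_E$ to this subtree, then $\partial F\subset K\cap L$. So $\partial F$ is a simplex that does not contain $E$. Attach $F\cup\partial F$ to $K$ as a new leaf. Doing this for all $F$ turns $\Lambda_E$ into a tree decomposition $\Psi$ of $S$. For each new leaf $J$, let $\beta_J$ be the identity.

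For an edge $JJ'$ of $\Psi$, with $C=J\cap J'$, we have
$$\beta_J\sigma_{J,C}=(g_{J,C})_\ast\beta_C\quad\hbox{on }\gp C,\qquad g_{J,C}\in\gp J.$$
Here $\sigma_{J,C}$ and $g_{J,C}$ come from Lemma 4.2 if $J\in\Lambda_E$, and both are trivial if $J$ is a new leaf. The map $\sigma_{J,C}$ is nontrivial exactly when $J'=F\cup\partial F$ with $F$ crossed. Replace each inclusion $\gp C\to\gp J$ in the tree of groups by $\sigma_{J,C}$. The new amalgamated product $W^E$ is the Coxeter group with diagram $\Gamma^E$.

Starting with $w_J=1$ at one vertex, choose elements $w_J\in W$ so that
$$w_Jg_{J,C}=w_{J'}g_{J',C}$$
for every edge $JJ'$. The maps $(w_J)_\ast\beta_J$ then agree on the edge groups of $W^E$, and so they define a homomorphism $\theta:W^E\to W$. In the Bass--Serre tree of $\Psi$, the translate of the edge $JJ'$ by $w_Jg_{J,C}$ joins the vertices $w_J\cdot J$ and $w_{J'}\cdot J'$. Hence these vertices span a strict fundamental domain. As $\theta$ maps the vertex and edge groups of $W^E$ isomorphically onto the stabilizers in this domain, $\theta$ is an isomorphism.

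Thus $R=\bigcup_Jw_J\beta_J(J)w_J^{-1}$ is a Coxeter generating set with diagram $\Gamma^E$, and $R\subset S^W$. An edge $e$ of $S$ lies in some $J\in\Lambda_E$ if $e\subset N$, and in a unique new leaf $J$ otherwise. Let it correspond to the edge $w_J\beta_J(e)w_J^{-1}$ of $R$. By Lemma 4.2, this edge is conjugate to $\beta_e(e)$, which equals $e$ unless $e=E$.
\end{proof}

\section{The Sharp Angle Theorem}

In this section $S$ and $S'$ are compatible chordal Coxeter generating sets of $W$, and sharpness refers to $S'$. By Theorem 3.1, each maximal simplex $K$ of $S$ generates the same group as some conjugate $K'$ of a maximal simplex of $S'$.

\begin{lemma}
If all edges of $K$ are sharp, then $K$ is conjugate in $\gp K$ to any such $K'$. Every edge of $S$ that is not sharp is bad.
\end{lemma}
\begin{proof}
The sets $K$ and $K'$ are compatible generating sets of $\gp K$, so the first claim follows from Lemma 2.4. An edge $E$ that is not sharp has label at least $5$. Let $A$ be an irreducible simplex properly containing $E$, and choose $K\supset A$. The component of $K$ containing $A$ generates a finite group, for otherwise Lemma 2.4 would make $E$ conjugate to an edge of $S'$. By the classification of finite Coxeter groups, $A$ has type ${\bf G}_3$ or ${\bf G}_4$.
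\end{proof}

\begin{theorem}
{\rm (The Sharp Angle Theorem)}
There is a Coxeter generating set $R$ of $W$, compatible with $S'$, whose edges are all sharp and whose diagram is obtained from $\Gamma(W,S)$ by cross-eyed diagram twists.
\end{theorem}
\begin{proof}
Suppose an edge $E$ of $S$ has angle $j\pi/m$ with $j\ne1$. Then $E$ is bad. Choose an odd $k$ with $jk\equiv1\pmod m$; for $m=5$ we have $j=2$ and take $k=3$. Then $\beta_E(E)$ is sharp. Theorem 4.3 gives a compatible generating set with one fewer edge that is not sharp. This set is chordal by Theorem 3.1, and we repeat.
\end{proof}

\section{The Twist Equivalence Theorem}

Let $S$ and $S'$ be chordal Coxeter generating sets of $W$. Fix a clique tree $\Lambda'$ of $S'$, with Bass--Serre tree $T'$. Recall that the Bass--Serre tree of every clique tree has vertex set ${\cal M}$.

\begin{lemma}
Some generating set twist equivalent to $S$ has a clique tree whose Bass--Serre tree equals $T'$.
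\end{lemma}
\begin{proof}
Give the edges of $\Lambda'$ positive lengths that are linearly independent over $\mathbb Q$. This defines an invariant metric $d$ on $T'$. We write $[X,Y]$ for the segment in $T'$ from $X$ to $Y$. If $X$ and $Y$ lie in different orbits, then the projection of $[X,Y]$ to $\Lambda'$ crosses some edge an odd number of times. So the midpoint of $[X,Y]$ is not a vertex.

Among all clique trees $\Lambda$ of all sets twist equivalent to $S$, choose one that minimizes the sum of $d(\gp K,\gp L)$ over the edges $KL$ of $\Lambda$. This is possible since only finitely many values of the sum lie below any bound. Let $T$ be the Bass--Serre tree of $\Lambda$. We first prove:

\begin{quote}
$(\ast)$ If $XY$ and $XZ$ are edges of $T$ in different orbits and $X\cap Y\subset Z$, then $[X,Y]$ covers less than half of $[X,Z]$.
\end{quote}

After translating, $X=\gp K$, $Z=\gp M$, and $Y=g\gp Lg^{-1}$, where $L$ and $M$ are distinct neighbors of $K$ in $\Lambda$ and $g\in\gp K$. Put $C=K\cap L$. Then $gCg^{-1}\subset X\cap Z=\gp{K\cap M}$. By Lemma 2.1, there is an $h\in X\cap Z$ with $(hg)C(hg)^{-1}\subset K\cap M$. Use Lemma 3.2 to conjugate the branch containing $L$ by $hg$ and attach it to $M$. In the sum, the term $d(X,Y)$ is replaced by $d(Z,hYh^{-1})=d(Z,Y)$, and no other term changes. If $t$ is the length of $[X,Y]\cap[X,Z]$, then minimality gives
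$$d(X,Y)\le d(Z,Y)=d(X,Y)+d(X,Z)-2t.$$
So $t\le d(X,Z)/2$. Equality is impossible because the overlap ends at a vertex. This proves $(\ast)$.

Suppose $T\ne T'$. Call an edge {\it common} if it belongs to both trees. By Lemma 2.1, applied to both generating sets, there is a group $P$ that is maximal among the stabilizers of noncommon edges of $T$ and $T'$. Thus every edge fixed by $P$ is common or has stabilizer $P$. If $P$ stabilizes a noncommon edge of $T$, then it fixes the segment of $T'$ with the same ends. That segment contains a noncommon edge, since $T$ has no circuits. So in any case $P$ is the stabilizer of a noncommon edge of $T'$.

Let $X_0,\ldots,X_n$ be the geodesic in $T$ joining the ends of this edge. Then $n\ge2$, and $P$ fixes every $X_i$ and every segment $[X_{i-1},X_i]$. We claim that two consecutive segments overlap in less than half of each.

Let $Y,X,Z$ be consecutive vertices, and suppose that $[X,Y]$ and $[X,Z]$ begin with the same edge $XQ$ of $T'$. A common edge is its own segment, so $XY$ and $XZ$ are not both common. Say $XY$ is not common, so that $X\cap Y=P\subset Q$. If $XQ$ were common, then $(\ast)$ would fail for $XY$ and $XQ$. So $XQ$ is not common, and hence neither is $XZ$. All three edges therefore have stabilizer $P$.

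If $XY$ and $XZ$ were in the same orbit, some element of $X$ would take $Y$ to $Z$. It would fix $XQ$, hence lie in $P$, and hence fix $Y$, which is absurd. So $(\ast)$ applies to $XY$ and $XZ$ in both orders, and the claim follows.

After the overlaps are cancelled, each segment $[X_{i-1},X_i]$ retains a middle part containing at least one edge. These parts form a path without backtracking from $X_0$ to $X_n$. Thus $[X_0,X_n]$ has at least $n\ge2$ edges, whereas it is a single edge. Hence $T=T'$.
\end{proof}

The next theorem contains Theorem 9.4 of \cite{RT}.

\begin{theorem}
{\rm (The Twist Equivalence Theorem)}
If $S$ and $S'$ are compatible and all edges of $S$ are sharp with respect to $S'$, then $S$ is twist equivalent to $S'$.
\end{theorem}
\begin{proof}
Twisting $S$ preserves the hypotheses. By Lemma 6.1, we may assume that $S$ has a clique tree $\Lambda$ with Bass--Serre tree $T'$. By Lemma 5.1, we may conjugate $S$ so that $\Lambda$ and $\Lambda'$ share a simplex. Let $\Lambda_0$ be a nonempty common subtree of $\Lambda$ and $\Lambda'$, with $\Lambda_0\ne\Lambda'$. We twist $S$ so as to enlarge $\Lambda_0$, keeping the Bass--Serre tree fixed.

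Choose an edge $KL'$ of $\Lambda'$ with $K\in\Lambda_0$ and $L'\notin\Lambda_0$, and put $C=K\cap L'$. There are an edge $KL$ of $\Lambda$ and a $g\in\gp K$ with $g\gp Lg^{-1}=\gp{L'}$. Distinct vertices of $\Lambda'$ lie in distinct orbits, so $L\notin\Lambda_0$. The set $g(K\cap L)g^{-1}$ generates $\gp C$. By Lemma 2.1, we can multiply $g$ on the left by an element of $\gp C$ to get $g(K\cap L)g^{-1}=C$. Conjugate the branch containing $L$ by $g$, using Lemma 3.2 with $M=K$. We now have $\gp L=\gp{L'}$ and $K\cap L=C$.

By Lemma 5.1, there is an $h\in\gp L$ with $hLh^{-1}=L'$. Since $h^{-1}Ch\subset L$, Lemma 3.2 allows us to conjugate the branch containing $K$ by $h^{-1}$ and reattach it to $L$. Then conjugate everything by $h$. The net effect is to conjugate only the branch containing $L$, which turns $L$ into $L'$.

Neither step changes $\Lambda_0$ or the Bass--Serre tree, and $KL'$ is now an edge of both clique trees. Eventually $\Lambda'\subset\Lambda$. Then $S'\subset S$, and so $S'=S$.
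\end{proof}

\section{The Isomorphism Theorem}

Let $B\subset S$ have type ${\bf C}_{2q+1}$ or ${\bf D}_2(4q+2)$, with $q\ge1$. Let $\{a,b\}\subset B$ be the pair whose label is even and greater than $2$, with $a$ an end of the Coxeter graph of $B$. Suppose every neighbor of $a$ outside $B$ lies in $B^\perp$. Replacing $a$ by $aba$ and the longest element of $\gp B$ gives another Coxeter generating set of $W$, called a {\it blow-up} of $S$; see \cite{MRT}. A system is {\it expanded} if it has no blow-up. Repeatedly blowing up $(W,S)$ ends with an {\it expanded system determined by} $(W,S)$.

\begin{theorem}
{\rm (Howlett and M\"uhlherr \cite{HM}; see \S4 of \cite{Mu} and Appendix B of \cite{CP})}
For any two expanded systems $(W,S)$ and $(W,S')$, some automorphism of $W$ maps $S$ into $(S')^W$.
\end{theorem}

\begin{theorem}
{\rm (The Isomorphism Theorem)}
Let $(W,S_\ast)$ and $(W',S'_\ast)$ be expanded systems determined by chordal Coxeter systems $(W,S)$ and $(W',S')$ of finite rank. Then $W\cong W'$ if and only if a finite sequence of elementary diagram twists and cross-eyed diagram twists takes $\Gamma(W,S_\ast)$ to a diagram isomorphic to $\Gamma(W',S'_\ast)$.
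\end{theorem}
\begin{proof}
By Theorem 3.1, all diagrams of $W$ and $W'$ are chordal. An elementary diagram twist preserves the isomorphism type of the group, and so does a cross-eyed twist, by Theorem 4.3.

Conversely, suppose $W\cong W'$. By Theorem 7.1, we can identify the two groups so that $S_\ast$ and $S'_\ast$ are compatible. By Theorem 5.2, cross-eyed twists take $\Gamma(W,S_\ast)$ to the diagram of a compatible set $R$ whose edges are sharp with respect to $S'_\ast$. By Theorem 6.2, elementary diagram twists take $\Gamma(W,R)$ to a diagram isomorphic to $\Gamma(W,S'_\ast)$.
\end{proof}

Both moves preserve the number of vertices and the set of labels, so the criterion can be checked by a finite search.

\section{A Counterexample with Maximal Heads}

We show that Theorem 7.2 fails if heads are required to be maximal irreducible simplices. Let $\Gamma$ have vertices $a,b,c,d,e,f$, with
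$$m(b,c)=5,\qquad m(a,c)=m(a,d)=m(b,f)=3,$$
$$m(c,f)=m(d,e)=m(d,f)=\infty,$$
and all other labels $2$. The vertices $a$ and $b$ are adjacent to all others, and $\Gamma-\{a,b\}$ is the path $d,c,e,f$. So $\Gamma$ is chordal.

The edge $E=\{b,c\}$ is bad. Its only head is $A=\{a,b,c\}$, which lies in the simplex $\{a,b,c,d\}$ of type ${\bf G}_4$. The only connected component of $\Gamma-N$ is $\{f\}$. It has boundary $\{a,b,e\}$, and so it is crossed. Thus $\Gamma^E$ has $m(a,f)=3$ and $m(b,f)=2$, and the two diagrams present isomorphic groups by Theorem 4.3. Both are expanded, since their labels are $2$, $3$, and $5$. They are not isomorphic, since both ends of the $5$-edge meet a $3$-edge in $\Gamma$, and only one end does in $\Gamma^E$.

As $A$ is not maximal, $\Gamma$ has no cross-eyed twist in the sense of \cite{RT}. An elementary twist can change the diagram only if $S_1\cap S_2$ separates it. The separating sets of $\Gamma$ are the unions of $\{a,b\}$ with one of
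$$\{c\},\quad\{e\},\quad\{c,e\},\quad\{c,f\},\quad\{d,e\}.$$
Their components of finite type have type ${\bf A}_1$ or ${\bf G}_3$, where the longest element is central. So no elementary twist changes $\Gamma$ either, and $\Gamma^E$ cannot be reached.

The gap in \cite{RT} lies in the last step of the induction proving its Theorem 4.7. A head that is maximal in a subsystem need not be maximal in $S$.

\begin{thebibliography}{99}
\bibitem{BMMN} N. Brady, J. McCammond, B. M\"uhlherr, and W. Neumann, Rigidity of Coxeter groups and Artin groups, {\it Geom. Dedicata} {\bf 94} (2002), 91--109.
\bibitem{CM} P.-E. Caprace and B. M\"uhlherr, Reflection rigidity of 2-spherical Coxeter groups, {\it Proc. London Math. Soc.} {\bf 94} (2007), 520--542.
\bibitem{CP} P.-E. Caprace and P. Przytycki, Twist-rigid Coxeter groups, {\it Geom. Topol.} {\bf 14} (2010), 2243--2275.
\bibitem{Da} M. Davis, {\it The Geometry and Topology of Coxeter Groups}, Princeton Univ. Press, 2008.
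\bibitem{De} V. Deodhar, On the root system of a Coxeter group, {\it Comm. Algebra} {\bf 10} (1982), 611--630.
\bibitem{Fi} E. Fioravanti, The Twist Conjecture and the Isomorphism Problem for Coxeter groups, arXiv:2608.28348.
\bibitem{Fo} M. Forester, Deformation and rigidity of simplicial group actions on trees, {\it Geom. Topol.} {\bf 6} (2002), 219--267.
\bibitem{FH} W. Franzsen and R. Howlett, Automorphisms of nearly finite Coxeter groups, {\it Adv. Geom.} {\bf 3} (2003), 301--338.
\bibitem{Ga} F. Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs, {\it J. Combin. Theory Ser. B} {\bf 16} (1974), 47--56.
\bibitem{GL} V. Guirardel and G. Levitt, Deformation spaces of trees, {\it Groups Geom. Dyn.} {\bf 1} (2007), 135--181.
\bibitem{HM} R. Howlett and B. M\"uhlherr, Isomorphisms of Coxeter groups which do not preserve reflections, preprint, 2004.
\bibitem{Hu} J. Humphreys, {\it Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.
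\bibitem{JMS} O. Jones, G. Mangioni, and G. Sartori, A combination theorem for the twist conjecture for Artin groups, arXiv:2507.13971.
\bibitem{MM} T. Marquis and B. M\"uhlherr, Angle-deformations in Coxeter groups, {\it Algebr. Geom. Topol.} {\bf 8} (2008), 2175--2208.
\bibitem{MRT} M. Mihalik, J. Ratcliffe, and S. Tschantz, Matching theorems for systems of a finitely generated Coxeter group, {\it Algebr. Geom. Topol.} {\bf 7} (2007), 919--956.
\bibitem{MT} M. Mihalik and S. Tschantz, Visual decompositions of Coxeter groups, {\it Groups Geom. Dyn.} {\bf 3} (2009), 173--198.
\bibitem{Mu} B. M\"uhlherr, The isomorphism problem for Coxeter groups, in {\it The Coxeter Legacy}, Amer. Math. Soc., 2006, 1--15.
\bibitem{RT} J. Ratcliffe and S. Tschantz, Chordal Coxeter groups, arXiv:math/0607301. Journal version: {\it Geom. Dedicata} {\bf 136} (2008), 57--77.
\bibitem{RT2} J. Ratcliffe and S. Tschantz, JSJ decompositions of Coxeter groups over FA subgroups, arXiv:0910.5732.
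\bibitem{Se} J.-P. Serre, {\it Trees}, Springer, 1980.
\end{thebibliography}

\end{document}
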